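# Fourier approximation of set-valued functions with general compact images: a transference principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an integral of compact-valued functions with respect to signed measures. It extends the Aumann integral of convex-valued functions, does not convexify, and is Lipschitz in the Hausdorff metric. For linear operators adapted by means of this integral we prove a transference principle: pointwise, uniform, almost everywhere and $L^p$ convergence pass from real-valued to set-valued functions, and so do error bounds in terms of moduli of continuity and variations. This yields the Carleson–Hunt, M. Riesz, Dini–Lipschitz and Jackson–Bernstein theorems for functions of any number of variables with arbitrary compact images in $\mathbb R^d$. It also yields a Dirichlet–Jordan theorem in which the limit at a jump depends only on the one-sided limits. Finally, we show that the earlier approach through selections of bounded variation cannot be carried over to several variables. There is a Lipschitz function on the square, with compact images in the plane, none of whose selections has bounded variation on any non-empty open set.

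**Mathematics Subject Classification 2020:** 26E25, 28B20, 41A35, 42A20, 42B05, 54C60, 54C65

## 1 Introduction

A basic aim in the approximation of set-valued functions (SVFs, multifunctions) is to adapt the classical linear operators so that their convergence theorems remain true in the Hausdorff metric. For convex images this can be done with Minkowski sums and the Aumann integral [3]; see [27] for Bernstein polynomials and [4] for trigonometric approximation. For general images these tools fail, because the approximants converge to the convex hulls of the values [27].

The metric approach avoids this convexification. It goes back to Artstein [2] and was developed by Dyn, Farkhi and Mokhov [14, 15]. Berdysheva, Dyn, Farkhi and Mokhov [6] used it to prove a Dirichlet–Jordan theorem for univariate SVFs of bounded variation with compact graphs, and treated other integral operators in [7]. Their limit at a jump is described through metric selections. Under two additional hypotheses it is the metric average of the one-sided limits [8].

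These results on integral operators rest on a representation of the multifunction by selections of bounded variation. Such a representation can fail as soon as the variation is infinite, since a Hölder SVF need not have even one continuous selection [12]. Metric chains also depend on the order of the real line. For several variables, Kels and Dyn [19] adapted positive sample-based operators, but with the error measured in the symmetric difference metric.

In this paper we remove the restrictions on regularity and on the number of variables. We define a new integral, the *distance integral*, and use it to adapt every linear operator given by signed measures. The role of the selections of $F$ is taken by the real functions $\varphi\circ F$, where $\varphi$ is Lipschitz in the Hausdorff metric. These functions inherit the moduli of continuity, the variation and the integrability of $F$.

Our main result (Theorems 5.1 and 5.2) says that if a sequence of operators converges on each of these real functions, then the adapted operators converge on $F$ in the same sense. No uniformity in $\varphi$ is assumed. In particular, the Fourier sums of a measurable multifunction $F$ with $|F|\in L^p$, $p>1$, converge to $F$ almost everywhere in the Hausdorff metric. These sums are the classical ones for single-valued functions, but in general they differ from the metric Fourier sums of [6].

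Our second result (Theorem 7.1 and Corollary 7.2) explains why a different construction is needed. All Lipschitz SVFs of $m$ variables with compact images in $\mathbb R^d$ have a selection of bounded variation if and only if $m=1$ or $d=1$.

Several ideas come from earlier work. Embedding a non-linear space in a linear one, applying a linear operator and mapping back is a familiar way of treating manifold-valued data. Averaging distance functions and taking a sublevel set is due to Baddeley and Molchanov [5]. Lipschitz retractions onto spaces of *convex* sets go back to Isbell and Lindenstrauss; see [20, 23]. What is needed here is a map back to *general* compact sets that is both Lipschitz and continuous under almost everywhere convergence. The counterexample adapts the iterated double covers of Schioppa [24].

Section 2 fixes the notation. Section 3 represents compact sets by elements of a Banach space and constructs the map back. The integral is studied in Section 4, and the transference principle is proved in Section 5. Section 6 applies it to Fourier series. Section 7 deals with selections, and Appendix A contains the construction of the counterexample.

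## 2 Preliminaries

Let $|\cdot|$ be the Euclidean norm and $\mathbb B$ the closed unit ball of $\mathbb R^d$. Measuring errors in another norm changes only the constants. The space $\mathrm K(\mathbb R^d)$ of non-empty compact sets carries the Hausdorff metric $\mathrm{haus}$. It is complete and separable, and its bounded subsets are relatively compact. We write $|A|=\mathrm{haus}(A,\{0\})$, $\mathrm{co}\,A$ for the convex hull, and $h_A(v)=\max_{a\in A}\langle a,v\rangle$.

We use the following standard facts [25]. The function $\mathrm{dist}(y,A)$ is 1-Lipschitz in $y$ and in $A$, and

$$\mathrm{haus}(A,B)=\max_{y\in\mathbb B}|\mathrm{dist}(y,A)-\mathrm{dist}(y,B)|\qquad\text{if }A,B\subseteq\mathbb B.\tag{2.1}$$

For all $A,B\in\mathrm K(\mathbb R^d)$,

$$\max_{\mathbb B}|h_A-h_B|=\mathrm{haus}(\mathrm{co}\,A,\mathrm{co}\,B)\le\mathrm{haus}(A,B),\qquad \mathrm{dist}(y,\mathrm{co}\,A)=\max_{v\in\mathbb B}\big(\langle v,y\rangle-h_A(v)\big).\tag{2.2}$$

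The Steiner point of $A$ is $\mathrm{st}(A)=d\int h_A(v)\,v\,d\sigma(v)$, where $\sigma$ is the uniform probability measure on the unit sphere. It commutes with translations, dilations and orthogonal maps. Since $\int|\langle v,e\rangle|\,d\sigma(v)\le d^{-1/2}$ for every unit vector $e$,

$$|\mathrm{st}(A)-\mathrm{st}(B)|\le\sqrt d\;\mathrm{haus}(A,B).\tag{2.3}$$

The variation $V_a^b(F)$ and the modulus of continuity $\omega(F,\delta)$ of a multifunction refer to the Hausdorff metric. Measurability refers to the Borel sets of $\mathrm K(\mathbb R^d)$. If $\mu$ is a finite signed measure, a measurable $F$ is called $\mu$-integrable when $\int|F|\,d|\mu|<\infty$.

**Definition 2.1.** Let $\mathcal L$ be the set of 1-Lipschitz functions $\varphi:\mathrm K(\mathbb R^d)\to\mathbb R$ with $\varphi(\{0\})=0$. A **scalarization** of $F:\Omega\to\mathrm K(\mathbb R^d)$ is a function $\varphi\circ F$ with $\varphi\in\mathcal L$. The set of all scalarizations of $F$ is denoted by $\Sigma(F)$.

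Every $f\in\Sigma(F)$ satisfies

$$|f(t)|\le|F(t)|,\qquad |f(t)-f(t')|\le\mathrm{haus}\big(F(t),F(t')\big).\tag{2.4}$$

## 3 Representation of compact sets by real-valued functions

A linear combination of distance functions is usually not a distance function. The first lemma recovers a set from it in a stable way. For $u\in C(\mathbb B)$ put

$$g_u(y)=\min_{z\in\mathbb B}\big(|y-z|+2u(z)\big),\qquad e_u=\max_{\mathbb B}\,(g_u-u),\qquad R(u)=\{y\in\mathbb B:\ g_u(y)\le 2e_u\}.$$

**Lemma 3.1.** *The set $R(u)$ is non-empty and compact, and*

$$\mathrm{haus}\big(R(u),R(u')\big)\le 8\,\|u-u'\|_\infty,\qquad u,u'\in C(\mathbb B).$$

*If $u=\mathrm{dist}(\cdot,A)$ for a non-empty compact $A\subseteq\mathbb B$, then $R(u)=A$.*

*Proof.* The function $g=g_u$ is 1-Lipschitz, and $g\le2u$. Fix $y\in\mathbb B$, and let $z$ attain the minimum defining $g(y)$. Then

$$g(y)=|y-z|+2u(z)\ge|y-z|+g(z)\ge g(y).$$

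Hence $g(z)=2u(z)$ and $g(y)-g(z)=|y-z|$. The first equality gives $g(z)=2(g(z)-u(z))\le2e_u$, so $z\in R(u)$. The second shows that $g$ decreases with unit speed along the segment from $y$ to $z$.

If $g(y)>2e_u$, this segment therefore meets $R(u)$ at distance $g(y)-2e_u$ from $y$. No point of $R(u)$ is closer, because $g$ is 1-Lipschitz. Thus

$$\mathrm{dist}(y,R(u))=\max\{g_u(y)-2e_u,\,0\},\qquad y\in\mathbb B.$$

With $\varepsilon=\|u-u'\|_\infty$ we have $\|g_u-g_{u'}\|_\infty\le2\varepsilon$ and $|e_u-e_{u'}|\le3\varepsilon$. The estimate now follows from (2.1).

If $u=\mathrm{dist}(\cdot,A)$, then $|y-z|+2u(z)\ge u(y)$, with equality when $z$ is a point of $A$ nearest to $y$. So $g_u=u$, $e_u=0$ and $R(u)=A$. ∎

The second lemma turns almost everywhere convergence into uniform convergence without increasing uniform distances. Let $\mathrm{Lip}_1$ be the set of real 1-Lipschitz functions on $\mathbb B$. By the Arzelà–Ascoli theorem it is a closed convex subset of $L^2(\mathbb B)$, on which $L^2$ convergence implies uniform convergence. Let $P$ be the nearest point projection of $L^2(\mathbb B)$ onto $\mathrm{Lip}_1$. For measurable $f$ put

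$$[f]=\max\{-1,\min\{f,1\}\},\qquad Qf=P[f].$$

**Lemma 3.2.**

*(i) If $f\in\mathrm{Lip}_1$ and $|f|\le1$, then $Qf=f$.*

*(ii) $\|Qf-Qf'\|_\infty\le\|f-f'\|_\infty$, and $\|Qf-Q(\lambda f)\|_\infty\le1-\lambda$ for $0\le\lambda\le1$.*

*(iii) If $f_n\to f$ almost everywhere, then $Qf_n\to Qf$ uniformly.*

*Proof.* Claim (i) is clear. In (iii) we have $[f_n]\to[f]$ in $L^2$, so $Qf_n\to Qf$ in $L^2$ and hence uniformly.

For (ii) we first show that $P$ preserves order. Let $f\le f'$ in $L^2$, and put $g=Pf$, $g'=Pf'$, $w=\max\{g-g',0\}$. The functions $g-w=\min\{g,g'\}$ and $g'+w=\max\{g,g'\}$ lie in $\mathrm{Lip}_1$. The characterization of the nearest point gives

$$\langle f-g,-w\rangle\le0,\qquad\langle f'-g',w\rangle\le0 .$$

Adding, we get $\langle f'-f,w\rangle+\|w\|_2^2\le0$. Hence $w=0$, that is, $g\le g'$.

Since $P$ also commutes with the addition of constants, it does not increase uniform distances. It remains to note that $|[s]-[s']|\le|s-s'|$ and $|[s]-[\lambda s]|\le1-\lambda$ for real $s,s'$. ∎

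Let $X=\mathbb R^d\times\mathbb R\times C(\mathbb B)\times C(\mathbb B)$, normed by the maximum of the four norms. This is a separable Banach space.

**Definition 3.3.** For $A\in\mathrm K(\mathbb R^d)$ let $\Phi(A)=(c,r,h,q)\in X$, where

$$c=\mathrm{st}(A),\qquad r=|A-c|,\qquad h=h_{A-c},\qquad q(y)=\tfrac12\big(\mathrm{dist}(c+ry,A)-\mathrm{dist}(c+ry,\mathrm{co}\,A)\big).$$

For an arbitrary $\xi=(c,r,h,q)\in X$ let $\Psi(\xi)=\{c\}$ if $r\le0$. If $r>0$, let

$$\Psi(\xi)=c+rR(u_\xi),\qquad u_\xi(y)=\max_{v\in\mathbb B}\big(\langle v,y\rangle-Q(h/r)(v)\big)+2\,Q(q/r)(y).$$

The four components of $\Phi(A)$ describe the position, the size, the convex hull and the non-convexity of $A$. Note that $\Phi(\{0\})=0$ and

$$\Psi(\xi)\subseteq c+\max\{r,0\}\,\mathbb B.\tag{3.1}$$

**Theorem 3.4.**

*(i) $\Psi(\Phi(A))=A$ for all $A\in\mathrm K(\mathbb R^d)$.*

*(ii) $\Phi$ is $4\sqrt d$-Lipschitz, and $\Psi$ is $50$-Lipschitz.*

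*(iii) Let $\xi_n=(c_n,r_n,h_n,q_n)$ and $\xi=(c,r,h,q)$ belong to $X$. If $c_n\to c$, $r_n\to r$, and $h_n\to h$, $q_n\to q$ almost everywhere on $\mathbb B$, then $\mathrm{haus}(\Psi(\xi_n),\Psi(\xi))\to0$.*

*Proof.* (i) Let $\xi=\Phi(A)$. If $r=0$, then $A=\{c\}$. Otherwise $A'=(A-c)/r\subseteq\mathbb B$. The functions

$$h/r=h_{A'},\qquad q/r=\tfrac12\big(\mathrm{dist}(\cdot,A')-\mathrm{dist}(\cdot,\mathrm{co}\,A')\big)$$

are fixed by $Q$, by Lemma 3.2(i). Hence $u_\xi=\mathrm{dist}(\cdot,A')$ by (2.2), and $R(u_\xi)=A'$.

(ii) By (2.3) the map $A\mapsto A-\mathrm{st}(A)$ is $2\sqrt d$-Lipschitz. Hence so are the components $r$ and $h$. For $y\in\mathbb B$, both $\mathrm{dist}(ry,A-c)$ and $\mathrm{dist}(ry,\mathrm{co}(A-c))$ are then $4\sqrt d$-Lipschitz in $A$. This proves the claim for $\Phi$.

Now let $\|\xi-\xi'\|=\varepsilon$ with $r\le r'$. If $r\le0$, then (3.1) gives $\mathrm{haus}(\Psi(\xi),\Psi(\xi'))\le2\varepsilon$. If $r>0$, Lemma 3.2(ii) gives

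$$\|Q(h/r)-Q(h'/r')\|_\infty\le\Big(1-\frac r{r'}\Big)+\frac{\varepsilon}{r'}\le\frac{2\varepsilon}{r'},$$

and the same bound holds for $q$. So $\|u_\xi-u_{\xi'}\|_\infty\le6\varepsilon/r'$. By Lemma 3.1,

$$\mathrm{haus}(\Psi(\xi),\Psi(\xi'))\le|c-c'|+(r'-r)+r'\,\mathrm{haus}\big(R(u_\xi),R(u_{\xi'})\big)\le50\varepsilon .$$

(iii) For $r\le0$ the claim follows from (3.1). For $r>0$, Lemma 3.2(iii) shows that $u_{\xi_n}\to u_\xi$ uniformly, and Lemma 3.1 applies. ∎

## 4 The distance integral

**Definition 4.1.** Let $\mu$ be a finite signed measure on a measurable space $\Omega$, and let $F:\Omega\to\mathrm K(\mathbb R^d)$ be $\mu$-integrable. The **distance integral** of $F$ is the non-empty compact set

$${\scriptstyle(\mathcal D)}\!\int F\,d\mu=\Psi\Big(\int\Phi(F(t))\,d\mu(t)\Big).$$

For sets $A_i\in\mathrm K(\mathbb R^d)$ and real numbers $\lambda_i$ we write

$$\lambda_1A_1\boxplus\dots\boxplus\lambda_kA_k=\Psi\Big(\sum_i\lambda_i\Phi(A_i)\Big).$$

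The inner integral is a Bochner integral in $X$. It exists because $\|\Phi(F)\|\le4\sqrt d\,|F|$. The finite combination is the integral with respect to a discrete measure. Unlike the metric linear combination, it does not depend on the order of the sets.

From now on $K=200\sqrt d$.

**Theorem 4.2.** *If $F$ is $\mu$-integrable and $G$ is $\nu$-integrable, possibly on different spaces, then*

$$\mathrm{haus}\Big({\scriptstyle(\mathcal D)}\!\int F\,d\mu,\ {\scriptstyle(\mathcal D)}\!\int G\,d\nu\Big)\le K\sup_{\varphi\in\mathcal L}\Big|\int\varphi(F)\,d\mu-\int\varphi(G)\,d\nu\Big| .$$

*For $\nu=\mu$ the right-hand side is at most $K\int\mathrm{haus}(F,G)\,d|\mu|$.*

*Proof.* If $\ell$ is a linear functional on $X$ of norm at most one, then $\ell\circ\Phi/(4\sqrt d)\in\mathcal L$. By the Hahn–Banach theorem, $\|\int\Phi(F)\,d\mu-\int\Phi(G)\,d\nu\|$ is therefore at most $4\sqrt d$ times the supremum. Now use that $\Psi$ is 50-Lipschitz. ∎

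**Proposition 4.3.**

*(i) Let $A\in\mathrm K(\mathbb R^d)$, and let $a:\Omega\to\mathbb R^d$ and $w:\Omega\to[0,\infty)$ be integrable, with $\int w\,d\mu\ge0$. Then*

$${\scriptstyle(\mathcal D)}\!\int(a+wA)\,d\mu=\int a\,d\mu+\Big(\int w\,d\mu\Big)A .$$

*In particular, there is no convexification, and single-valued functions have their usual integrals.*

*(ii) If $\mu\ge0$ and $F$ has convex images, then the distance integral of $F$ is its Aumann integral.*

*(iii) The distance integral commutes with orthogonal maps and positive dilations of $\mathbb R^d$.*

*Proof.* (i) Definition 3.3 gives $\Phi(a+wA)=(a,0,0,0)+w\,\Phi(A)$ for $w\ge0$. Integrate this identity and use Theorem 3.4(i).

(ii) The Aumann integral is the compact convex set $C$ with $h_C=\int h_F\,d\mu$ (see [21]). Let $\xi=(c,r,h,q)=\int\Phi(F)\,d\mu$. Then $q=0$, $h=h_{C-c}$, and $h\le r$ on $\mathbb B$. So $C-c\subseteq r\mathbb B$. If $r=0$, then $C=\{c\}$. Otherwise $u_\xi=\mathrm{dist}(\cdot,(C-c)/r)$ by Lemma 3.2(i) and (2.2). In both cases $\Psi(\xi)=C$.

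(iii) Both $\Phi$ and $\Psi$ are positively homogeneous, and each step in their definitions commutes with orthogonal changes of variables. ∎

## 5 Adaptation of linear operators to SVFs

Consider linear operators of the form

$$T_nf(x)=\int_\Omega f\,d\mu_{n,x},\qquad x\in\Omega,\quad n\in\mathbb N,$$

where the $\mu_{n,x}$ are finite signed measures. Both sample-based and integral operators have this form. For a multifunction $F$ that is integrable with respect to all $\mu_{n,x}$, we define

$$T_nF(x)={\scriptstyle(\mathcal D)}\!\int F\,d\mu_{n,x}.$$

The following two theorems form the transference principle. Limits of sets are taken in the Hausdorff metric.

**Theorem 5.1.**

*(i) For all $n$ and all $x,x'\in\Omega$,*

$$\mathrm{haus}\big(T_nF(x),F(x)\big)\le K\sup_{f\in\Sigma(F)}|T_nf(x)-f(x)|,$$

$$\mathrm{haus}\big(T_nF(x),T_nF(x')\big)\le K\sup_{f\in\Sigma(F)}|T_nf(x)-T_nf(x')| .$$

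*(ii) Let $x_n\in\Omega$. If $T_n(\varphi\circ F)(x_n)\to\sum_{i=1}^k\lambda_i\varphi(A_i)$ for each $\varphi\in\mathcal L$, then*

$$T_nF(x_n)\to\lambda_1A_1\boxplus\dots\boxplus\lambda_kA_k .$$

*In particular, if $T_nf(x)\to f(x)$ for each $f\in\Sigma(F)$, then $T_nF(x)\to F(x)$.*

*(iii) Let $F$ be bounded on $I\subseteq\Omega$. If $T_nf\to f$ uniformly on $I$ for each $f\in\Sigma(F)$, then $T_nF\to F$ uniformly on $I$.*

*Proof.* (i) Apply Theorem 4.2 with $G=F$, and with $\nu=\delta_x$ or $\nu=\mu_{n,x'}$.

(ii) Regarded as functions of $A$, the coordinates of $c$, the number $r$, and the values $h(y)$, $q(y)$ for fixed $y$ all belong to $4\sqrt d\,\mathcal L$. Hence the four components of $\int\Phi(F)\,d\mu_{n,x_n}$ converge pointwise to those of $\sum\lambda_i\Phi(A_i)$. Theorem 3.4(iii) gives the claim.

(iii) Suppose not. Then, along a subsequence, there are $x_n\in I$ with $\mathrm{haus}(T_nF(x_n),F(x_n))\ge\varepsilon>0$. Along a further subsequence, $F(x_n)\to A$ for some $A$. By uniform convergence, $T_n(\varphi\circ F)(x_n)\to\varphi(A)$ for each $\varphi\in\mathcal L$. By (ii), $T_nF(x_n)\to A$, a contradiction. ∎

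For the rest of this section $(\Omega,\nu)$ is a finite measure space, and $d\mu_{n,x}(t)=k_n(x,t)\,d\nu(t)$, where each $k_n$ is bounded and measurable on $\Omega\times\Omega$.

**Theorem 5.2.** *Let $F$ be $\nu$-integrable.*

*(i) If $T_nf\to f$ almost everywhere for each $f\in\Sigma(F)$, then $T_nF\to F$ almost everywhere.*

*(ii) Let $1\le p<\infty$ and $|F|\in L^p$. If $\|T_nf-f\|_p\to0$ for each $f\in\Sigma(F)$, then $\|\mathrm{haus}(T_nF,F)\|_p\to0$.*

*(iii) There are $f_0,\dots,f_d\in\Sigma(F)$ such that $|T_nF|\le4\sqrt d\,\sum_{i=0}^d|T_nf_i|$ for all $n$.*

*Proof.* Write

$$\Phi(F(x))=\big(c(x),r(x),h(x,\cdot),q(x,\cdot)\big),\qquad\int\Phi(F)\,d\mu_{n,x}=\big(c_n(x),r_n(x),h_n(x,\cdot),q_n(x,\cdot)\big).$$

Both are measurable $X$-valued functions of $x$, so $T_nF$ is measurable. The functions $h,q,h_n,q_n$ are measurable in $x$ and continuous in $y$, hence jointly measurable. By (3.1),

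$$|T_nF|\le|c_n|+|r_n|.\tag{5.1}$$

This gives (iii), with $r$ and the coordinates of $c$, divided by $4\sqrt d$, as the $f_i$.

(i) By assumption, $c_n\to c$ and $r_n\to r$ almost everywhere. For each fixed $y\in\mathbb B$ we also have $h_n(x,y)\to h(x,y)$ and $q_n(x,y)\to q(x,y)$ for almost every $x$. By Fubini's theorem, for almost every $x$ these two limits hold for almost every $y$. Theorem 3.4(iii) now applies at almost every $x$.

(ii) For each $y$ we have $\int\min\{1,|h_n(x,y)-h(x,y)|\}\,d\nu(x)\to0$. Integrating in $y$ shows that $h_n\to h$ in measure on $\Omega\times\mathbb B$. The same holds for $q_n$. So every subsequence has a further subsequence along which all four components converge almost everywhere. Along it, $T_nF\to F$ almost everywhere, as in (i). Thus $\mathrm{haus}(T_nF,F)\to0$ in measure.

By (5.1), $\mathrm{haus}(T_nF,F)\le|c_n|+|r_n|+|F|$, and the right-hand side converges in $L^p$. The functions $\mathrm{haus}(T_nF,F)^p$ are therefore uniformly integrable, and Vitali's convergence theorem completes the proof. ∎

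Call a class $\mathscr X\subseteq L^1(\nu)$ *solid* if, together with $f$, it contains every measurable $g$ with $|g|\le|f|$.

**Corollary 5.3.** *For a solid class $\mathscr X$ the following are equivalent.*

*(a) $T_nf\to f$ almost everywhere for all $f\in\mathscr X$.*

*(b) $T_nF\to F$ almost everywhere for all measurable $F:\Omega\to\mathrm K(\mathbb R^d)$ with $|F|\in\mathscr X$.*

*Proof.* If $|F|\in\mathscr X$, then $\Sigma(F)\subseteq\mathscr X$ by (2.4). So (a) implies (b). For the converse, take $F=\{(f,0,\dots,0)\}$ and use Proposition 4.3(i). ∎

**Example 5.4.** Theorem 5.1 also applies to the Bernstein operators. The scalar estimate $\|B_nf-f\|_\infty\le\frac32\omega(f,n^{-1/2})$ becomes

$$\mathrm{haus}\big(B_nF(x),F(x)\big)\le\tfrac32K\,\omega(F,n^{-1/2})$$

for every continuous $F:[0,1]\to\mathrm K(\mathbb R^d)$. For convex images, $B_nF$ is the operator of Vitale [27], by Proposition 4.3(ii).

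## 6 The Fourier approximation of SVFs

### 6.1 On Fourier approximation of real-valued functions

Let $\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$ and $D_n(t)=\frac12+\sum_{k=1}^n\cos kt$. The cubical Fourier sums and the Jackson means of $f$ are

$$\mathscr S_nf(x)=\frac1{\pi^m}\int_{\mathbb T^m}f(t)\prod_{j=1}^mD_n(x_j-t_j)\,dt,\qquad J_nf(x)=\int_{\mathbb T^m}f(t)\,\kappa_n(x-t)\,dt .$$

Here $\kappa_n$ is the multiple of $\prod_j\big(\sin(nt_j/2)/\sin(t_j/2)\big)^4$ whose integral is one.

**Result 6.1** (M. Riesz; Carleson [11], Hunt [18], Fefferman [17], Sjölin [26]; Antonov [1]). *If $f\in L^p(\mathbb T^m)$, $1<p<\infty$, then $\mathscr S_nf\to f$ almost everywhere and in $L^p$, and $\|\sup_n|\mathscr S_nf|\|_p\le C_{p,m}\|f\|_p$. For $m=1$, convergence almost everywhere holds for all $f\in L\log L\log\log\log L$.*

A function $f$ on $\mathbb T$ with values in a metric space $(Y,\rho)$ has *bounded harmonic variation* if the sums $\sum_k\rho(f(a_k),f(b_k))/k$ are bounded over all finite sequences of non-overlapping intervals $[a_k,b_k]\subseteq[-\pi,\pi]$. This class contains all functions of bounded $p$-variation, $1\le p<\infty$, and so all Hölder functions.

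**Result 6.2** (Waterman [28]). *If $f:\mathbb T\to\mathbb R$ has bounded harmonic variation, then $\mathscr S_nf(x)\to\frac12(f(x-0)+f(x+0))$ for every $x$. The convergence is uniform on each closed interval consisting of points of continuity of $f$.*

**Result 6.3** (Bojanić [10]). *Let $f:\mathbb T\to\mathbb R$ have bounded variation. Put $g_x(0)=0$ and $g_x(t)=f(x+t)+f(x-t)-f(x+0)-f(x-0)$ for $t>0$. Then*

$$\Big|\mathscr S_nf(x)-\tfrac12\big(f(x-0)+f(x+0)\big)\Big|\le\frac3n\sum_{k=1}^nV_0^{\pi/k}(g_x).$$

**Result 6.4** (cf. [13]). *For $f\in C(\mathbb T^m)$ and $n\ge1$,*

$$\|J_nf-f\|_\infty\le C_m\,\omega(f,1/n),\qquad\|\nabla J_nf\|_\infty\le C_m\,n\,\omega(f,1/n),$$

$$\|\mathscr S_nf-f\|_\infty\le C_m\log^m(n+1)\,\omega(f,1/n).$$

The first two bounds follow from $\omega(f,|t|)\le(1+n|t|)\,\omega(f,1/n)$, from $\int\nabla\kappa_n=0$, and from the kernel estimate $\int(1+n|t|)(\kappa_n+|\nabla\kappa_n|/n)\,dt\le C_m$. The third follows from the first by Lebesgue's inequality.

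### 6.2 Extension to SVFs

For an integrable $F:\mathbb T^m\to\mathrm K(\mathbb R^d)$ we define $\mathscr S_nF$ and $J_nF$ as in Section 5. Thus $\mathscr S_nF(x)$ is obtained by applying $\Psi$ to the $n$-th partial sum of the Fourier series of $\Phi\circ F$ at $x$.

The first theorem assumes no regularity of $F$.

**Theorem 6.5.** *Let $F:\mathbb T^m\to\mathrm K(\mathbb R^d)$ be measurable, with $|F|\in L^p$ for some $1<p<\infty$. Then*

$$\lim_{n\to\infty}\mathrm{haus}\big(\mathscr S_nF(x),F(x)\big)=0$$

*for almost every $x$ and in $L^p$, and*

$$\big\|\sup_n|\mathscr S_nF|\big\|_p\le C_{p,m,d}\,\big\||F|\big\|_p .$$

*For $m=1$, convergence almost everywhere holds whenever $|F|\in L\log L\log\log\log L$.*

*Proof.* By (2.4), Result 6.1 applies to every scalarization of $F$. The claims follow from Theorem 5.2. ∎

By Corollary 5.3, the solid classes of almost everywhere convergence are exactly the same for SVFs as for real functions. Any scalar improvement, such as the $L\log L$ theorem of the preprint [22], therefore carries over.

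**Theorem 6.6.** *Let $F:\mathbb T\to\mathrm K(\mathbb R^d)$ have bounded harmonic variation. Then $F$ has one-sided limits everywhere, and for every $x$*

$$\lim_{n\to\infty}\mathscr S_nF(x)=\tfrac12F(x-0)\boxplus\tfrac12F(x+0).$$

*At points of continuity the limit is $F(x)$, and the convergence is uniform on closed intervals of such points. If $F$ has bounded variation, then*

$$\mathrm{haus}\Big(\mathscr S_nF(x),\ \tfrac12F(x-0)\boxplus\tfrac12F(x+0)\Big)\le\frac{3K}n\sum_{k=1}^nW_x(\pi/k),$$

*where $W_x(\delta)=\lim_{t\to0+}\big(V_{x-\delta}^{x-t}(F)+V_{x+t}^{x+\delta}(F)\big)$.*

*Proof.* Clearly $F$ is bounded. If a one-sided limit did not exist, completeness would give $\varepsilon>0$ and infinitely many disjoint intervals with $\mathrm{haus}(F(a_k),F(b_k))\ge\varepsilon$. This is impossible, since $\sum1/k=\infty$. So $F$ has one-sided limits. It follows that $F$ has at most countably many discontinuities and is measurable.

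By (2.4), each $f=\varphi\circ F$ has bounded harmonic variation, and $f(x\pm0)=\varphi(F(x\pm0))$. The convergence statements follow from Result 6.2 and Theorem 5.1(ii), (iii).

If $F$ has bounded variation, the function $g_x$ of Result 6.3 is continuous at $0$. Hence $V_0^\delta(g_x)\le W_x(\delta)$ by (2.4). The estimate follows from Result 6.3 and Theorem 4.2, with $G$ taking the two values $F(x\pm0)$ with weights $\frac12$. ∎

No closedness of the graph is assumed here. By Theorem 4.2, the limit set is a Lipschitz function of the pair $F(x-0)$, $F(x+0)$. It cannot always equal the metric average, which is discontinuous: in the plane, the metric average of $\{\pm1\}$ and $\{\pm e^{i\theta}\}$ jumps at $\theta=\pi/2$.

The stability of the integral also gives an inverse theorem.

**Theorem 6.7.** *Let $F:\mathbb T^m\to\mathrm K(\mathbb R^d)$ be continuous. Then for all $x$ and $n\ge1$,*

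$$\mathrm{haus}\big(\mathscr S_nF(x),F(x)\big)\le KC_m\log^m(n+1)\,\omega(F,1/n),$$

$$\mathrm{haus}\big(J_nF(x),F(x)\big)\le KC_m\,\omega(F,1/n).$$

*For $0<\alpha<1$, the function $F$ is Hölder continuous of order $\alpha$ if and only if $\sup_x\mathrm{haus}(J_nF(x),F(x))=O(n^{-\alpha})$.*

*Proof.* The two estimates follow from Result 6.4, (2.4) and Theorem 5.1(i). They contain the "only if" part.

For the converse we follow Berens and Lorentz [9]. Suppose that the error is at most $Mn^{-\alpha}$. The second inequality of Theorem 5.1(i) and the gradient bound in Result 6.4 give

$$\omega(F,\delta)\le2Mn^{-\alpha}+KC_m\,n\delta\,\omega(F,1/n).$$

Choose an integer $N\ge2$ with $KC_mN^{\alpha-1}\le\frac12$, and put $a_k=N^{k\alpha}\omega(F,N^{-k})$. Taking $n=N^k$ and $\delta=N^{-k-1}$, we get $a_{k+1}\le2MN^\alpha+a_k/2$. So the $a_k$ are bounded, and $\omega(F,\delta)=O(\delta^\alpha)$. ∎

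**Remark 6.8.** The rates above are at most of first order. For sample-based methods this cannot be avoided, even for unions of straight lines. For $0\le\eta<1$ let

$$F_\eta(t)=\{a+bt:\ \eta\le|a|\le1,\ |b|\le1\}.$$

Then $F_\eta(t)=F_0(t)$ for $|t|\ge\eta$, while $\mathrm{haus}(F_\eta(0),F_0(0))=\eta$.

## 7 On selections of multivariate SVFs

The approximants of [6] are unions of trigonometric polynomials, namely of the Fourier sums of the metric selections. Such unions cannot give Theorem 6.7. For example, let $F(t)=\{\pm e^{it/2}\}$ and let $g:\mathbb T\to\mathbb R^2$ be continuous. The function $\langle g(t),e^{it/2}\rangle$ takes opposite values at $0$ and $2\pi$, so it has a zero. At that zero, $\mathrm{dist}(g(t),F(t))\ge1$.

This obstruction disappears once the selections may jump. One could therefore still hope to base a multivariate theory on selections of bounded variation, that is, integrable selections whose distributional gradient is a finite measure. The next theorem rules this out. It is proved in Appendix A.

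**Theorem 7.1.** *There is a Lipschitz multifunction $F:[0,1]^2\to\mathrm K(\mathbb R^2)$, equal to $\{0\}$ on the boundary of the square, such that for every Lipschitz function $g:[0,1]^2\to\mathbb R^2$ the set $\{x:\ g(x)\in F(x)\}$ has measure zero.*

Because of its boundary values, this $F$ extends periodically, and after rescaling Theorem 6.7 applies to it.

**Corollary 7.2.** *Every Lipschitz $F:[0,1]^m\to\mathrm K(\mathbb R^d)$ has a selection of bounded variation if and only if $\min\{m,d\}=1$. For $m,d\ge2$ there is a Lipschitz $F$ none of whose selections has bounded variation on any non-empty open set.*

*Proof.* For $m=1$ take a metric selection [15]. For $d=1$ take the Lipschitz selection $\max F(x)$.

For $m,d\ge2$ consider $x\mapsto F(x_1,x_2)\times\{0\}$, with $F$ from Theorem 7.1 and $0\in\mathbb R^{d-2}$. A function of bounded variation on a non-empty open set coincides with a Lipschitz function on a set of positive measure [16, Section 6.6]. If that function were a selection, Fubini's theorem would give a two-dimensional slice contradicting Theorem 7.1. ∎

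**Remark 7.3.** Bounded variation is missed by at most a logarithm. Let $F$ be Lipschitz, and let $s_0$ be a constant taken from the value of $F$ at the centre of the cube. On each dyadic cube of generation $k$, let $s_k$ be a point of the value of $F$ at the centre that is nearest to $s_{k-1}$. Then $|s_k-s_{k-1}|\le C2^{-k}$, so $s=\lim s_k$ is a selection. The $L^1$ modulus of continuity of $s_k-s_{k-1}$ is at most $C\min\{\delta,2^{-k}\}$. Hence that of $s$ is $O(\delta\log(1/\delta))$.

## Appendix A: Proof of Theorem 7.1

We repeatedly replace each branch of a finite-valued function by two branches that are interchanged along small loops. The use of such double covers, with sizes that are square summable but not summable, is taken from Schioppa [24]. There the new branches are displaced orthogonally to the old ones, which requires a target of higher dimension. To stay in the plane, we use divergence-free displacements on elongated rectangles.

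For matrices, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ denote the Frobenius norm and inner product. Lebesgue measure is denoted by $\mathrm{mes}$, and $I=[0,1]^2$.

Fix a smooth function $\chi$ that is positive on $(\frac18,\frac78)$, zero elsewhere, and equal to one on $[\frac14,\frac34]$. Identify $\mathbb R^2$ with $\mathbb C$, and put

$$\psi(z)=\tfrac23\,\chi(|z|)\operatorname{Re}z^{3/2},\qquad V=(V_1,V_2)=(-\partial_2\psi,\ \partial_1\psi).$$

The field $V$ is defined up to sign and has a smooth branch near every point. It has the following properties.

* $\partial_1V_1+\partial_2V_2=0$, and $|V|,|DV|\le C_0$ for a constant $C_0\ge1$.
* $V=0$ outside the annulus $\frac18<|z|<\frac78$. Inside the annulus, $V$ can vanish only where the angular derivative of $\psi$ does, that is, on three radial segments.
* For $\frac14\le a\le\frac12$, we have $V=(\operatorname{Im}\sqrt z,\operatorname{Re}\sqrt z)$ on the boundary of $[-a,a]^2$. So $V$ changes sign after one turn along this boundary, and $|V|\ge\frac12$ there. On the horizontal sides, $|V_2|\ge\frac12\cos\frac{3\pi}8>\frac16$.

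Put $c_0=1/(384\,C_0)$.

**Lemma A.1.** *Let $A$ be a $2\times2$ matrix, $t,\tau\in(0,1]$ and $b>0$. There are a closed rectangle $\Delta$ with sides at most $2b/\tau$, and a field $\pm w$ supported in its interior, with the following properties. The field is obtained from $\pm V$ by invertible linear changes of the argument and of the values, and:*

*(i) $|w|\le C_0b$, $\ |Dw|\le C_0t$, and $|\langle A,Dw\rangle|\le C_0|A|\,t\tau^2$.*

*(ii) If $\gamma:\Delta\to\mathbb R^2$ is $\ell$-Lipschitz, $\ell\ge1$, then the set*

$$Z=\big\{x\in\Delta:\ \mathrm{dist}(\gamma(x),\{\pm w(x)\})>t\tau b/20\big\}$$

*satisfies $\mathrm{mes}\,Z\ge c_0\,t\tau\,\mathrm{mes}\,\Delta/\ell$.*

*Proof.* By the singular value decomposition, after orthogonal changes of the argument and of the values we may assume that $A=\alpha\,\mathrm{diag}(1,\sigma^2)$, where $0\le\alpha\le|A|$ and $0\le\sigma\le1$. Put $\lambda=\max\{\sigma,\tau\}$ and

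$$\Delta=\Big[-\frac b\lambda,\frac b\lambda\Big]\times[-b,b],\qquad w(x)=tb\,\big(\lambda V_1(z),V_2(z)\big),\qquad z=\Big(\frac{\lambda x_1}b,\frac{x_2}b\Big).$$

Then

$$Dw=t\begin{pmatrix}\lambda^2\partial_1V_1&\lambda\,\partial_2V_1\\ \lambda\,\partial_1V_2&\partial_2V_2\end{pmatrix},\qquad\langle A,Dw\rangle=\alpha t\,(\lambda^2-\sigma^2)\,\partial_1V_1 .$$

Since $0\le\lambda^2-\sigma^2\le\tau^2$ and $\lambda\le1$, claim (i) follows.

For $a\in[\frac14,\frac12]$ let $\Gamma_a$ be the boundary of $a\Delta$. A continuous branch of $w$ changes sign after one turn along $\Gamma_a$. Hence $\langle\gamma,w\rangle$ vanishes at some point $x_a\in\Gamma_a$. The function $\beta=\mathrm{dist}(\gamma,\{\pm w\})$ is $2C_0\ell$-Lipschitz, and $\beta(x_a)\ge|w(x_a)|$. Every side of $\Gamma_a$ has length at least $b/2$.

If $x_a$ lies on a horizontal side, then $\beta(x_a)\ge tb/6$. So $Z$ contains a piece of that side of length $tb/(24C_0\ell)$. If $x_a$ lies on a vertical side, then $\beta(x_a)\ge\lambda tb/2$. So $Z$ contains a piece of that side of length $\lambda tb/(24C_0\ell)$.

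Let $l_h(a)$ and $l_v(a)$ be the lengths of the parts of $Z$ on the horizontal and vertical sides of $\Gamma_a$. By Fubini's theorem,

$$\mathrm{mes}\,Z\ge\int_{1/4}^{1/2}\Big(b\,l_h(a)+\frac b\lambda\,l_v(a)\Big)da\ge\frac{tb^2}{96\,C_0\ell}=\frac{c_0\,t\lambda}{\ell}\,\mathrm{mes}\,\Delta .$$

Since $\lambda\ge\tau$, this proves (ii). ∎

Let $M\ge1$. Call a continuous $G:I\to\mathrm K(\mathbb R^2)$ **$M$-admissible** if $G=\{0\}$ on $\partial I$ and there is a finite union $N\supseteq\partial I$ of closed segments and ellipses with the following property. Near each point of $I\setminus N$ we have $G=\{u_1,\dots,u_k\}$, where the $u_i$ are smooth functions with disjoint graphs and $|Du_i|\le M$. We call the $u_i$ *sheets*.

Such a $G$ is $M$-Lipschitz. Indeed, this is clear along any segment that meets $N$ in finitely many points, and these segments are dense.

For $g:I\to\mathbb R^2$ and $\rho>0$ put

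$$E(g,G,\rho)=\{x\in I:\ \mathrm{dist}(g(x),G(x))\le\rho\}.$$

**Lemma A.2.** *Let $G$ be $M$-admissible, $t,\tau\in(0,1]$, and $\rho,\eta,L>0$. Define $M'\ge M$ by*

$$M'^2=M^2\big(1+3C_0^2(t^2+t\tau^2)\big).$$

*There are an $M'$-admissible $G'$ and a number $\rho'\in(0,\rho/2]$ such that $\mathrm{haus}(G,G')\le\rho/2$ on $I$, and*

$$\mathrm{mes}\,E(g,G',\rho')\le\Big(1-\frac{c_0\,t\tau}{2(\ell+M)}\Big)\,\mathrm{mes}\,E(g,G,\rho)+\eta$$

*for every $\ell$-Lipschitz $g:I\to\mathbb R^2$ with $\ell\le L$.*

*Proof.* **Step 1. Construction of $G'$.** Choose finitely many non-overlapping closed squares in $I\setminus N$, of total measure greater than $1-\eta$, such that $G$ splits into sheets near each of them. By compactness there is $\theta\in(0,\rho]$ such that distinct sheets over the same square differ by at least $4\theta$ at every point. Subdivide the squares so that, for each resulting square $S$ and each sheet $u$ over it,

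$$(L+M)\operatorname{diam}S\le\theta/2,\qquad|Du(x)-Du(x')|\le t\quad(x,x'\in S).$$

For each pair $(S,u)$ apply Lemma A.1, with $A$ the value of $Du$ at the centre of $S$. Use the same $b$ for all pairs. Take it so small that $C_0b\le\theta/4$, and that for each pair at least half of $S$ is covered by non-overlapping translates of $\Delta$ contained in $S$.

Let $\pm w_{S,u}$ be the corresponding translate of $\pm w$ on each of these rectangles, and zero elsewhere. Put

$$G'=\bigcup_u\{u+w_{S,u},\ u-w_{S,u}\}\quad\text{on each }S,\qquad G'=G\quad\text{elsewhere},\qquad\rho'=\frac{t\tau b}{20}.$$

Then $G'$ is continuous, $\mathrm{haus}(G,G')\le\theta/4$, and $\rho'\le\theta/4$. Branches coming from different sheets remain disjoint. Off finitely many further segments and ellipses, each $w_{S,u}$ is locally either identically zero or nowhere zero. Finally, Lemma A.1(i) and $|Du-A|\le t$ give

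$$|Du\pm Dw_{S,u}|^2\le M^2+2C_0Mt\tau^2+2C_0t^2+C_0^2t^2\le M'^2 .$$

So $G'$ is $M'$-admissible.

**Step 2. The estimate.** Let $E'=E(g,G',\rho')$, and suppose that a square $S$ contains a point $x_0\in E'$. Then $|g(x_0)-u(x_0)|\le\theta/2$ for some sheet $u$. Hence $|g-u|\le\theta$ on all of $S$, and $S\subseteq E(g,G,\rho)$.

On $S$, the function $g$ is at distance more than $2\theta$ from every branch of $G'$ that comes from another sheet. Apply Lemma A.1(ii) to $\gamma=g-u$, with Lipschitz constant $\ell+M$, on each rectangle belonging to $(S,u)$. The resulting sets $Z$ are disjoint from $E'$. Therefore

$$\mathrm{mes}(E'\cap S)\le\Big(1-\frac{c_0\,t\tau}{2(\ell+M)}\Big)\,\mathrm{mes}\,S .$$

Sum over the squares that meet $E'$. The part of $I$ outside all the squares has measure less than $\eta$, and the estimate follows. ∎

*Proof of Theorem 7.1.* Start with $G_1\equiv\{0\}$ and $M_1=\rho_1=1$. Obtain $G_{k+1},M_{k+1},\rho_{k+1}$ from $G_k,M_k,\rho_k$ by Lemma A.2, with

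$$t=k^{-2/3},\qquad\tau=k^{-1/3},\qquad L=k,\qquad\eta=2^{-k}.$$

Here $t^2+t\tau^2=2k^{-4/3}$ is summable, whereas $t\tau=1/k$ is not. In particular $M=\sup_kM_k<\infty$.

Since $\mathrm{haus}(G_k,G_{k+1})\le\rho_k/2$ and $\rho_{k+1}\le\rho_k/2$, the $G_k$ converge uniformly to a multifunction $F$ with $\mathrm{haus}(G_k,F)\le\rho_k$. This $F$ is $M$-Lipschitz and equals $\{0\}$ on $\partial I$.

Let $g$ be $\ell$-Lipschitz, and put $e_k=\mathrm{mes}\,E(g,G_k,\rho_k)$. The set $\{x:\ g(x)\in F(x)\}$ is contained in every $E(g,G_k,\rho_k)$. So it suffices to show that $e_k\to0$. With $\kappa=c_0/(2(\ell+M))$, Lemma A.2 gives

$$e_{k+1}\le\Big(1-\frac\kappa k\Big)e_k+2^{-k},\qquad k\ge\ell .$$

Hence, for positive integers $k>j\ge\ell$,

$$e_k\le\prod_{i=j}^{k-1}\Big(1-\frac\kappa i\Big)+2^{1-j}.$$

Letting first $k\to\infty$ and then $j\to\infty$, we obtain $e_k\to0$. ∎
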